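\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\title{Dividing Substitutable Goods Fairly and Without Waste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to classes of individuals, where a class values a bundle by its best matching to the members. Since the work of Benabbou et al.~\cite{BCEZ19}, it has been open whether some allocation is both envy-free up to one good (EF1) and non-wasteful. We prove that the answer is yes for two classes with arbitrary weights, and more generally for two agents with gross substitutes valuations. Such an allocation can be found in pseudo-polynomial time. For $n$ agents, we prove that there is a non-wasteful allocation that is envy-free up to $n-1$ goods, as well as an EF1 allocation that wastes at most $n-1$ goods. The exact question remains open for $n\ge3$. Our proofs adapt the gapless chains of Igarashi, Manurangsi, and Yoneda~\cite{IMY25} to the states of a descending auction. We also show that no such bound on envy is possible when one agent's valuation is the maximum of two additive functions.
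\end{abstract}

\section{Introduction}
Can a resource be shared fairly among groups without leaving any of it idle? Suppose that apartments are distributed among communities, or job positions among categories of applicants. Each individual can use one item, so a group values a bundle by the maximum weight of a matching between the bundle and its members. Such a valuation is called an \emph{assignment valuation}.

The standard fairness notion for indivisible goods is \emph{envy-freeness up to one good} (EF1)~\cite{Budish11}. A complete EF1 allocation exists for all monotone valuations~\cite{LMMS04}. For groups, however, completeness says little about efficiency: an apartment may be given to a community in which nobody will live in it, while a member of another community needs it. Benabbou, Chakraborty, Elkind, and Zick~\cite{BCEZ19} called such an item \emph{wasted}. They showed that a non-wasteful EF1 allocation exists when all weights are $0$ or $1$. For general weights they gave a heuristic that reduces waste, and left existence open.

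Later work on this question includes a further heuristic~\cite[Appendix C]{BCIZ21}, approximations in an online model with binary weights~\cite{HHIS}, and existence results for random instances~\cite{YI25}. For general weights, we are not aware of any earlier result that combines non-wastefulness with envy-freeness up to a bounded number of goods, even for two groups.

Igarashi, Manurangsi, and Yoneda~\cite{IMY25} recently solved a problem with a similar shape. Under conflict constraints, they found a maximal EF1 allocation for two agents inside a \emph{gapless chain} of maximal allocations. We show that their method can be carried over to waste, and that it has a higher-dimensional version for any number of agents.

\paragraph{Our contributions.}
We treat each group as one agent. Our positive results hold for all \emph{gross substitutes} valuations, which include assignment valuations and weighted matroid rank functions.
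\begin{enumerate}
\item {\bf Two Agents}: A non-wasteful EF1 allocation always exists (Theorem~\ref{thm:two}). This settles the question of Benabbou et al.\ for two groups. For integer valuations, we find the allocation in pseudo-polynomial time (Theorem~\ref{thm:alg}).
\item {\bf Three or More Agents}: For $n$ agents, there is a non-wasteful allocation that is envy-free up to $n-1$ goods. There is also an EF1 allocation with at most $n-1$ wasted goods (Theorem~\ref{thm:many}). Neither bound depends on the number of goods. We do not determine whether exact EF1 and zero waste are compatible for $n\ge3$.
\item {\bf Agent-Specific Constraints}: If additive agents each have their own matroid constraint, there is a maximal allocation that is feasibly envy-free up to $n-1$ goods (Corollary~\ref{cor:matroid}). If they each have their own conflict graph, no bound in terms of $n$ is possible (Proposition~\ref{prop:neg}).
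\end{enumerate}

\paragraph{Related work.}
Pareto-optimality implies non-wastefulness. It is compatible with EF1 for additive valuations~\cite{CKM19}, matroid rank functions~\cite{BEF21,BCIZ21}, matroid rank functions with common item weights~\cite{MS26}, and identical submodular valuations~\cite{CN26}. None of these classes contains all assignment valuations. For general submodular valuations, Pareto-optimality is compatible with the weaker notion of marginal EF1~\cite{CKM19}, but it is incompatible with EF1 already for two agents~\cite{CN26,MS26}.

Biswas and Barman~\cite{BB18} initiated the study of EF1 under matroid constraints. Dror, Feldman, and Segal-Halevi~\cite{DFS23} allowed the matroids to differ across agents. B\'erczi et al.~\cite{BLRT26} recently obtained complete EF1 allocations for a common matroid and identical additive valuations.

The chain method originates with Kumar et al.~\cite{KEG24}; see also~\cite{EGI26}. We combine it with several other known ideas. Certifying EF1 by prices is due to Barman, Krishnamurthy, and Vaish~\cite{BKV18}. Searching over welfare weights goes back to Varian~\cite{Varian74}. It has been applied to indivisible items for two agents~\cite{SHS23}, and together with the KKM lemma for more agents~\cite{CSV26,IM25,Mahara25}. Our auction is a descending version of the process of Kelso and Crawford~\cite{KC82}, and its independence of the order of offers is the classical property of deferred acceptance~\cite{MW71}. Our additions are a way to connect auction outcomes while keeping few goods unsold, and a bound on the envy created when those goods are given away.

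\section{Preliminaries}
For $k\in\mathbb N$, let $[k]=\{1,\dots,k\}$. We write $S+g$ and $S-g$ for $S\cup\{g\}$ and $S\setminus\{g\}$. For a vector $q$, let $q(S)=\sum_{g\in S}q(g)$, and let $q\wedge\theta$ be the vector with entries $\min\{q(g),\theta\}$.

\paragraph{Problem instance.}
There are $n\ge2$ agents $N=[n]$ and $m\ge1$ goods $M=[m]$. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_+$ with $v_i(\emptyset)=0$. All our notions are invariant under scaling. We therefore assume that \emph{any two distinct values of $v_i$ differ by at least $1$}. Let $V\ge1$ be an integer with $v_i(M)\le V$ for all $i$.

\paragraph{Valuation function.}
A valuation $v$ is \emph{gross substitutes} if, for all $S,T\subseteq M$ and $g\in S\setminus T$, there is $H\subseteq T\setminus S$ with $|H|\le1$ such that
\begin{equation}\label{eq:exchange}
v(S)+v(T)\le v\big((S-g)\cup H\big)+v\big((T+g)\setminus H\big).
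\end{equation}
This is equivalent to the original definition of Kelso and Crawford~\cite{FY03}. Assignment valuations are gross substitutes~\cite{LLN06}. So is the function that maps $S$ to the maximum weight of an independent subset of $S$, for any matroid and non-negative weights~\cite{Shioura12}. In Sections~\ref{sec:two} and~\ref{sec:many}, all valuations are gross substitutes.

\paragraph{Fairness and efficiency notions.}
An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of disjoint subsets of $M$. It is \emph{envy-free up to $k$ goods} (EF$k$) if, for all $i,j\in N$, there is $Y\subseteq A_j$ with $|Y|\le k$ and $v_i(A_i)\ge v_i(A_j\setminus Y)$.

Agent $i$ \emph{wants} a good $g$ if $v_i(A_i+g)>v_i(A_i)$. A good is \emph{wasted} if some agent wants it, and it is either unallocated or held by an agent $j$ with $v_j(A_j-g)=v_j(A_j)$. An allocation is \emph{non-wasteful} if no good is wasted. It is \emph{clean} if $v_j(A_j-g)<v_j(A_j)$ for all $j\in N$ and $g\in A_j$. In a clean allocation, only unallocated goods can be wasted.

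\paragraph{Demand.}
Fix an agent $i$, a \emph{weight} $x>0$, and prices $q\in\mathbb R_+^M$. The \emph{score} of a bundle $S$ is the pair
\[
f_q(S)=\Big(x\,v_i(S)-q(S),\ -\sum_{g\in S}2^g\Big).
\]
Scores are added coordinatewise and compared lexicographically. Distinct bundles have distinct scores. Moreover, \eqref{eq:exchange} holds with $f_q$ in place of $v$, since the additive terms cancel.

The \emph{demand} $D_i(x,q)$ is the bundle of highest score. For $W\subseteq M$, the \emph{choice} $C_i(W)$ is the subset of $W$ with the highest score at zero prices. Equivalently, it is the demand when the goods in $W$ are free and all other goods cost more than $xV$.

\section{Two Agents}\label{sec:two}
This section proves the following theorem. Its lemmata are stated for any $n$, as we use them again in Section~\ref{sec:many}.

\begin{theorem}\label{thm:two}
For two agents with gross substitutes valuations, there exists a clean, non-wasteful EF1 allocation.
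\end{theorem}

\subsection{Proof Strategy of Igarashi et al.}
We first recall the argument of~\cite{IMY25}. By cut-and-choose, the two valuations may be assumed identical. A most valuable feasible set is then passed from agent $1$ to agent $2$, one good at a time, and both bundles are refilled greedily. The refilling can change many goods. What matters is that, in each step, agent $1$ loses at most one good and agent $2$ gains at most one. The direction of envy flips somewhere along this chain, and one of the two allocations at the flip is EF1.

With waste, cut-and-choose is unavailable. Consider six goods $a,a',b,b',c,d$. Agent $1$ is a group of four members, who respectively accept the goods in $\{a,a'\}$, $\{b,b'\}$, $\{c\}$, and $\{d\}$, each with weight $1$. Agent $2$ is additive, with value $10$ for each of $c,d$ and value $1$ for each other good. The allocation $(\{a,a',b,b'\},\{c,d\})$ is envy-free but wasteful. Any non-wasteful allocation that gives $c$ and $d$ to agent $2$ also gives her a good from each of the two pairs, and it is then not EF1. So waste cannot always be removed by Pareto improvements while keeping EF1.

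We keep the chain and the flip, but measure bundles by \emph{prices}. Along our chain, both agents hold their demands, and at most one good with a positive price is unsold. At the flip, we give that good away. This may start a long sequence of replacements, but we show that removing one good from the envied bundle offsets its entire effect.

\subsection{Useful Definitions and Lemmata}
The first lemma is a standard property of gross substitutes; compare~\cite{HM05}. In Lemmata~\ref{lem:drop} and~\ref{lem:dominate}, the agent and her weight $x$ are fixed, and we write $D(q)$ and $C(W)$.

\begin{lemma}\label{lem:drop}
Suppose that $q'$ is obtained from $q$ by lowering the price of one good $g$. Then $D(q')=D(q)$, or $D(q')=(D(q)+g)\setminus H$ for some $H\subseteq D(q)$ with $|H|\le1$.

Consequently, for any $q'\le q$, we have $|D(q')|\ge|D(q)|$, and every good in $D(q')\setminus D(q)$ is strictly cheaper under $q'$ than under $q$.
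\end{lemma}
\begin{proof}
Let $S=D(q)$ and $T=D(q')$. Only the bundles containing $g$ change their score, and they all gain the same amount. Hence $S=T$ unless $g\in T\setminus S$. In that case, \eqref{eq:exchange} gives $H\subseteq S\setminus T$ with $|H|\le1$ and
\[
f_{q'}(T)+f_{q'}(S)\le f_{q'}\big((T-g)\cup H\big)+f_{q'}\big((S+g)\setminus H\big).
\]
Neither $(T-g)\cup H$ nor $S$ contains $g$, so the first term on the right is at most $f_{q'}(S)$. Thus $(S+g)\setminus H$ scores at least as high as $T$, and so equals $T$. The last sentence of the lemma follows by lowering prices one at a time.
\end{proof}

Next, we remove waste by offering unallocated goods for free.

\begin{lemma}\label{lem:refill}
For every allocation $(B_1,\dots,B_n)$, there are sets $W_i\supseteq B_i$ such that the bundles $B_i^+=C_i(W_i)$ form a clean, non-wasteful allocation. In particular, $v_i(B_i^+)\ge v_i(B_i)$.
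\end{lemma}
\begin{proof}
Start with $W_i=B_i$, and let agent $i$ always hold $C_i(W_i)$. While some good $g$ is held by nobody and is missing from some $W_i$, add $g$ to that $W_i$. By Lemma~\ref{lem:drop}, the bundles remain disjoint. The process stops after at most $nm$ additions.

At the end, every unallocated good lies in every $W_i$, so nobody wants it. The allocation is clean, because deleting a good of zero marginal value would raise the score.
\end{proof}

The following lemma controls this refilling. When an agent replaces her demand by a free choice from a larger set, she moves only toward goods that were more expensive.

\begin{lemma}\label{lem:dominate}
Let $A=D(q)$, $W\supseteq A$, and $B=C(W)$. Then $(q\wedge\theta)(B)\ge(q\wedge\theta)(A)$ for every $\theta\ge0$.
\end{lemma}
\begin{proof}
Raising the prices outside $W$ does not change $D(q)$, so assume that they exceed $xV$. Fix $t>0$ and let $T=\{g\in W:q(g)\ge t\}$. It suffices to show $|B\cap T|\ge|A\cap T|$, since integrating over $t\in(0,\theta]$ then gives the lemma.

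Obtain $q'$ from $q$ by lowering all prices in $T$ to $t$, and let $S=D(q')\subseteq W$. By Lemma~\ref{lem:drop}, $|S|\ge|A|$ and $S\setminus T\subseteq A$. Hence $|S\cap T|\ge|A\cap T|$.

We claim that $S\cap T\subseteq B$. Otherwise, take $g\in(S\cap T)\setminus B$. By \eqref{eq:exchange}, there is $H\subseteq B\setminus S$ with $|H|\le1$ and
\[
f_0(S)+f_0(B)\le f_0\big((S-g)\cup H\big)+f_0\big((B+g)\setminus H\big),
\]
where $f_0$ is the score at zero prices. The set $(B+g)\setminus H$ is a subset of $W$ other than $B$, so it scores below $B$. Therefore $f_0((S-g)\cup H)>f_0(S)$. Since $q'(H)\le t=q'(g)$, we also get $f_{q'}((S-g)\cup H)>f_{q'}(S)$. This contradicts $S=D(q')$.
\end{proof}

\subsection{A Descending Auction}
We use the parameters
\[
\delta=\frac1{6n},\qquad \eps=\frac{\delta}{2m},\qquad L=3n(V+1),\qquad K=\lfloor LV/\eps\rfloor+1,
\]
and offsets $\omega_g\in(0,\eps)$ for $g\in M$, to be chosen below. Each good can make $nK$ \emph{offers}, which go to the agents $1,2,\dots,n,1,2,\dots$ in cyclic order. An offer lowers the price of the good by $\eps$, for the receiving agent only.

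A \emph{state} is a vector $s\in\{0,\dots,nK\}^M$ that counts the offers made by each good. Let $o_i(t)$ be the number of offers among the first $t$ that go to agent $i$. The prices of agent $i$ and the \emph{common prices} at $s$ are
\[
q_{i,s}(g)=\omega_g+\eps\big(K-o_i(s_g)\big),\qquad p_s(g)=\eps\big(K-s_g/n\big)\ge0.
\]
If $t_g\in\{s_g,s_g+1\}$ for all $g$, then $|o_i(t_g)-s_g/n|\le1$. It follows that
\begin{equation}\label{eq:close}
|q_{i,t}(g)-p_s(g)|\le2\eps\quad\text{and}\quad|p_t(g)-p_s(g)|\le\eps.
\end{equation}
Summed over any bundle, these errors are at most $\delta$ and $\delta/2$, respectively.

Fix weights $\lambda\in[1,L]^n$. At state $s$, agent $i$ holds $A_i(s)=D_i(\lambda_i,q_{i,s})$. A good with $s_g=0$ costs more than $LV$, so nobody holds it. A good is \emph{active} if nobody holds it and $s_g<nK$. In a \emph{step}, one active good makes its next offer. A \emph{run} is a sequence of steps, and a state is \emph{reachable} if some run leads to it from the state $0$. For $F\subseteq M$, a run \emph{avoids} $F$ if no good in $F$ makes an offer during it.

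\begin{lemma}\label{lem:runs}
The following hold for fixed weights $\lambda$.
\begin{enumerate}
\item At a reachable state, the bundles are disjoint. A step never increases the number of active goods.
\item If $g$ is active at $s$, and $t\ge s$ satisfies $t_g=s_g$, then $g$ is active at $t$.
\item All maximal runs from $0$ that avoid $F$ end at the same state $r(\lambda,F)$, and all their states are at most $r(\lambda,F)$. Only goods in $F$ can be active at $r(\lambda,F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:drop}, a step either changes no bundle, or lets one agent take the offered good and release at most one good. This proves the first claim. The second claim is the last sentence of Lemma~\ref{lem:drop}, applied to each agent.

For the third, let $r$ be the end of one maximal run avoiding $F$. No good outside $F$ is active at $r$. Suppose that another run avoiding $F$ first exceeds $r$ when $g$ makes an offer at a state $s\le r$. Then $s_g=r_g$, so $g$ is active at $r$ by the second claim, a contradiction. Hence the ends of any two maximal runs bound each other.
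\end{proof}

A small change of weights can change the outcome of the auction completely. We choose the offsets so that such a change can be blocked by holding back a single good. Call $x>0$ \emph{critical} for agent $i$ if
\begin{equation}\label{eq:tie}
x\big(v_i(S)-v_i(T)\big)=q_{i,s}(S)-q_{i,s}(T)
\end{equation}
for some state $s$ and distinct bundles $S,T$.

\begin{lemma}\label{lem:pivot}
The offsets can be chosen so that each agent $i$ has finitely many critical weights, and each critical weight $y$ has a \emph{pivot} good $\pi_i(y)$ with the following property. Let $I\subseteq[1,L]$ be an interval.
\begin{enumerate}
\item If $I$ contains no critical weight of $i$, then at every state $s$, the bundle $A_i(s)$ is the same for all $\lambda_i\in I$.
\item If $y$ is the only critical weight of $i$ in $I$, the same holds at every state with $s_{\pi_i(y)}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
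Choose the offsets so that $1,\omega_1,\dots,\omega_m$ are linearly independent over the countable field generated by the values of the valuations. Equation~\eqref{eq:tie} has the form $xd=\eps a+\omega\cdot z$, where $d=v_i(S)-v_i(T)$, $a$ is an integer, and $z=\mathbf 1_S-\mathbf 1_T\ne0$. The right side is non-zero, so $d\ne0$ and the equation determines $x$. Thus there are finitely many critical weights.

If two such equations have the same solution $y$, then
\begin{equation}\label{eq:proportional}
d'(\eps a+\omega\cdot z)=d(\eps a'+\omega\cdot z').
\end{equation}
Independence gives $d'z=dz'$. So all equations solved by $y$ have the same symmetric difference $S\triangle T$. Let $\pi_i(y)$ be any good in it.

The difference between the first score coordinates of two bundles is continuous in $\lambda_i$. In the first case it never vanishes on $I$, so the demand is constant. In the second case, no bundle containing $\pi_i(y)$ is demanded, and the difference never vanishes on $I$ for two bundles avoiding $\pi_i(y)$.
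\end{proof}

We now define the quantity that flips along the chain. Agent $i$ is \emph{rich} at state $s$ if
\[
p_s(A_i(s))+\lambda_i/2\ge p_s(A_j(s))\quad\text{for all }j\in N.
\]

\begin{lemma}\label{lem:rich}
If $\max_i\lambda_i\ge2(V+1)$, then at every state some agent $i$ with $\lambda_i>1$ is rich.
\end{lemma}
\begin{proof}
Let $j$ maximize $p_s(A_j(s))$. She is rich, so assume $\lambda_j=1$. Her demand scores at least as high as the empty bundle, which gives $p_s(A_j(s))\le q_{j,s}(A_j(s))+\delta\le V+1$. Then the agent of largest weight is rich.
\end{proof}

Let $Q(s)$ be the set of states obtained from $s$ by letting any subset of its active goods make one offer each.

\begin{definition}
A reachable state $s$ is \emph{balanced} if every agent is rich at some state in $Q(s)$.
\end{definition}

The next lemma plays the role of the adjacency lemma in~\cite{IMY25}: it turns a flip into a fair allocation.

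\begin{lemma}\label{lem:key}
Let $k\ge1$. Suppose that, for some $\lambda\in[1,L]^n$, there is a balanced state with at most $k$ active goods. Then there exist
\begin{enumerate}
\item a clean EF1 allocation with at most $k$ wasted goods, and
\item a clean, non-wasteful EF$k$ allocation.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the balanced state, and write $p=p_s$ and $Q=Q(s)$. Let $E_i$ be the set of active goods whose next offer goes to agent $i$, and let $R_i=A_i(s)\cup E_i$. The sets $R_i$ are disjoint. Every good outside their union has made all its offers, so its price under $p$ is zero. By Lemma~\ref{lem:drop}, every $t\in Q$ satisfies
\begin{equation}\label{eq:reservoir}
A_i(t)\subseteq R_i\quad\text{and}\quad|R_i\setminus A_i(t)|\le|E_i|.
\end{equation}

\emph{Choosing the bundles.}
Let $\beta=\max_j\min_{t\in Q}p(A_j(t))$. For each agent $i$, fix $t_i^-\in Q$ with $p(A_i(t_i^-))\le\beta$, and fix $t_i^+\in Q$ at which she is rich. Comparing her with an agent attaining $\beta$ and using \eqref{eq:close}, we get $p(A_i(t_i^+))\ge\beta-\lambda_i/2-\delta$.

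Walk in $Q$ from $t_i^-$ to $t_i^+$, changing one coordinate at a time. By Lemma~\ref{lem:drop}, each move adds at most one good to her bundle, whether the coordinate goes up or down. Let $B_i$ be her first bundle on this walk with
\begin{equation}\label{eq:level}
p(B_i)\ge\beta-\lambda_i/2-\delta.
\end{equation}
Then $B_i$ has price at most $\beta$ after the removal of at most one good. By \eqref{eq:reservoir}, $(B_1,\dots,B_n)$ is an allocation. Write $B_i=D_i(\lambda_i,q_i)$, where $q_i$ is her price vector at the chosen state.

We claim that, for every agent $i$ and every bundle $Z$,
\begin{equation}\label{eq:certificate}
p(Z)\le\beta+2(n-1)\delta\quad\Longrightarrow\quad v_i(Z)\le v_i(B_i).
\end{equation}
Indeed, the optimality of $B_i$, together with \eqref{eq:close} and \eqref{eq:level}, gives
\[
\lambda_i\big(v_i(Z)-v_i(B_i)\big)\le q_i(Z)-q_i(B_i)\le p(Z)-p(B_i)+2\delta\le\lambda_i/2+(2n+1)\delta<\lambda_i.
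\]
The last inequality uses $(2n+1)\delta<1/2$ and $\lambda_i\ge1$. Distinct values of $v_i$ differ by at least $1$, so the claim follows.

\emph{The first allocation.}
By \eqref{eq:certificate}, $(B_1,\dots,B_n)$ is EF1. It is clean because all prices $q_i(g)$ are positive. If $g\notin\bigcup_jR_j$, then $q_i(g)=\omega_g<1$ for every $i$. Hence $v_i(B_i+g)-v_i(B_i)<1$, and nobody wants $g$. By \eqref{eq:reservoir}, at most $\sum_j|E_j|\le k$ other goods are unallocated.

\emph{The second allocation.}
Apply Lemma~\ref{lem:refill} to obtain $(B_1^+,\dots,B_n^+)$. Fix an agent $j$. We may assume that $|B_j^+|>k$, since otherwise her whole bundle can be removed. Let $Y$ consist of $k$ most expensive goods in $B_j^+$ under $p$. Let $\theta$ be the lowest price in $Y$, and put $\bar p=p\wedge\theta$.

For each $\ell\ne j$, Lemma~\ref{lem:dominate} applied to $q_\ell$, together with \eqref{eq:close}, gives $\bar p(B_\ell^+)\ge\bar p(B_\ell)-2\delta$. Therefore
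\[
\bar p(B_j^+)\le\bar p(M)-\sum_{\ell\ne j}\bar p(B_\ell^+)\le\bar p\Big(M\setminus\bigcup_{\ell\ne j}B_\ell\Big)+2(n-1)\delta.
\]
By \eqref{eq:reservoir}, the set $M\setminus\bigcup_{\ell\ne j}B_\ell$ consists of $A_j(t_j^-)$, at most $k$ further goods, and goods of price zero. Its price under $\bar p$ is thus at most $\beta+k\theta$. We conclude that
\[
p(B_j^+\setminus Y)=\bar p(B_j^+)-k\theta\le\beta+2(n-1)\delta.
\]
Now \eqref{eq:certificate} yields $v_i(B_j^+\setminus Y)\le v_i(B_i)\le v_i(B_i^+)$ for every agent $i$.
\end{proof}

\subsection{Proof of Existence}
Let $n=2$. A \emph{snapshot} is a pair $(\lambda,s)$ such that $\max\{\lambda_1,\lambda_2\}=L$, the state $s$ is reachable at $\lambda$, and at most one good is active at $s$.

\begin{definition}
A sequence of snapshots is a \emph{gapless chain} if it satisfies the following conditions:
\begin{enumerate}
\item Agent $2$ is rich at the first snapshot.
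\item Agent $1$ is rich at the last snapshot.
\item Any two consecutive snapshots either
(a) have the same weights, and one state is obtained from the other by a step; or
(b) have the same state and the same bundles, and differ in one agent's weight.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:chain}
Every gapless chain contains a snapshot whose state is balanced.
\end{lemma}
\begin{proof}
Consider the first snapshot at which agent $1$ is rich. If it starts the chain, both agents are rich there. Otherwise, agent $2$ is rich at the preceding snapshot, by Lemma~\ref{lem:rich}.

In case (a), both states lie in $Q(s)$ for the smaller state $s$, so $s$ is balanced. In case (b), the agent whose weight is unchanged is rich at both snapshots. So both agents are rich at one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Move the weights from $(1,L)$ to $(L,L)$, and then to $(L,1)$. Choose points $\lambda^0,\dots,\lambda^T$ along this path, including its ends and its corner. Take them close enough that each closed interval traversed by the changing weight contains at most one critical weight of its agent.

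Fix $a<T$. Let $F$ consist of the pivot of that critical weight, or of an arbitrary good if there is no critical weight. By Lemma~\ref{lem:pivot}, the runs from $0$ that avoid $F$ are the same at $\lambda^a$ and $\lambda^{a+1}$, with the same bundles. So $s=r(\lambda^a,F)=r(\lambda^{a+1},F)$, and at most one good is active at $s$.

Now release the pivot. By Lemma~\ref{lem:runs}, there is a run at $\lambda^a$ from $s$ to $r(\lambda^a,\emptyset)$, and a run at $\lambda^{a+1}$ from $s$ to $r(\lambda^{a+1},\emptyset)$. At most one good is active throughout both runs. Traverse the first run backward, change the weight at $s$, and traverse the second run forward.

Concatenate these sequences for $a=0,\dots,T-1$. By Lemma~\ref{lem:rich}, agent $2$ is rich at the start and agent $1$ is rich at the end, so we have a gapless chain. Lemma~\ref{lem:chain} and Lemma~\ref{lem:key} with $k=1$ complete the proof.
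\end{proof}

\subsection{Algorithm}
The chain can be exponentially long, but only one of its pieces needs to be inspected.

\begin{theorem}\label{thm:alg}
For two agents with integer gross substitutes valuations bounded by $V$, a clean, non-wasteful EF1 allocation can be found with value queries in time polynomial in $m$ and $V$.
\end{theorem}
\begin{proof}
Let $R=2V+2$ and $\omega_g=\eps R^{-g}$. Suppose that integers $c_g$ with $|c_g|\le2V$ satisfy $\sum_gc_gR^{-g}\in\mathbb Z$. Since $2V/(R-1)<1$, the sum is zero, and a first non-zero term could not be cancelled by the later ones. So all $c_g$ vanish. This shows that $\eps a+\omega\cdot z\ne0$ in the proof of Lemma~\ref{lem:pivot}, and that \eqref{eq:proportional} implies $d'z=dz'$. Hence that lemma holds for these offsets.

A critical weight is an integer multiple of $\eps/(dR^m)$ for some $d\in[V]$. Two distinct critical weights therefore differ by at least $\eps/(V^2R^m)$. We space $\lambda^0,\dots,\lambda^T$ at half this distance and proceed as follows.
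\begin{enumerate}
\item By binary search, find $a$ such that agent $2$ is rich at $r(\lambda^a,\emptyset)$ and agent $1$ is rich at $r(\lambda^{a+1},\emptyset)$. Lemma~\ref{lem:rich} makes this possible.
\item For each $g\in M$ and each $\lambda\in\{\lambda^a,\lambda^{a+1}\}$, run the auction to $r(\lambda,\{g\})$, and then on to $r(\lambda,\emptyset)$. Stop at a balanced state with at most one active good.
\item Return the second allocation of Lemma~\ref{lem:key}.
\end{enumerate}
For the right $g$, the two runs contain a gapless chain, so the second stage succeeds.

We perform $O(m+\log T)$ runs, where $\log T=O(m\log(2V))$. Each run has at most $2mK=O(m^2V^2)$ steps, and each step needs $O(m)$ queries by Lemma~\ref{lem:drop}. The last stage needs $O(m^2)$ queries. All numbers have polynomially many bits.
\end{proof}

\section{Three or More Agents}\label{sec:many}
With $n$ agents, the weights range over a simplex of dimension $n-1$, and up to $n-1$ pivots must be held back at once. We replace the chain by a continuous map from this simplex to a complex of auction states.

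\begin{theorem}\label{thm:many}
For $n\ge2$ agents with gross substitutes valuations, there exist
\begin{enumerate}
\item a clean, non-wasteful EF$(n-1)$ allocation, and
\item a clean EF1 allocation with at most $n-1$ wasted goods.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:key}, it suffices to find a balanced state with at most $n-1$ active goods.

\subsection{Complexes of States}
Choose $\Lambda\in[2n(V+1),L]$ that is not a sum of $n$ critical weights, one from each agent. Let
\[
\Delta=\Big\{\lambda\in\mathbb R^n:\ \lambda_i\ge1\text{ for all }i,\ \ \sum_i\lambda_i=\Lambda\Big\}.
\]
Cut $\Delta$ by all hyperplanes $\lambda_i=y$ with $y$ critical for $i$. This gives a finite polytopal complex. We call its relatively open faces \emph{cells}, and write $c\preceq c'$ if $c$ lies in the closure of $c'$.

For a cell $c$, let $F(c)$ be the set of pivots $\pi_i(\lambda_i)$, over the agents $i$ whose weight is critical on $c$. By the choice of $\Lambda$, we have $|F(c)|\le n-1$.

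Suppose that $c\preceq c'$. Then $F(c')\subseteq F(c)$. For $\lambda\in c$ and $\lambda'\in c'$, the closed interval between $\lambda_i$ and $\lambda_i'$ contains no critical weight of $i$, except possibly $\lambda_i$. Lemma~\ref{lem:pivot} therefore gives:
\begin{quote}
$(*)$ At a state that is zero on $F(c)$, the bundles are the same for all weights in $c\cup c'$.
\end{quote}
In particular, the state $r(c)=r(\lambda,F(c))$ does not depend on the choice of $\lambda\in c$.

For $c\preceq c'$, define a simplicial complex $\Sigma(c,c')$ using the auction at weights in $c'$.
\begin{itemize}
\item Its vertices are the states reached from $r(c)$ by runs that avoid $F(c')$. Each vertex is recorded together with its bundles.
\item Its simplices are the subsets of the \emph{cubes} $\{s+\mathbf 1_{E'}:E'\subseteq E\}$, where $s$ is a vertex and $E$ is a set of goods outside $F(c')$ that are active at $s$.
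\end{itemize}
All states of a cube are vertices, by the second part of Lemma~\ref{lem:runs}.

\begin{lemma}\label{lem:nested}
Every vertex $s$ of $\Sigma(c,c')$ is reachable at all weights in $c'$, has at most $n-1$ active goods, and satisfies $r(c)\le s\le r(c')$. Moreover, if $c\preceq d\preceq d'\preceq c'$, then $\Sigma(d,d')\subseteq\Sigma(c,c')$.
\end{lemma}
\begin{proof}
By $(*)$, a run from $0$ to $r(c)$ at weights in $c$ is also a run at weights in $c'$, with the same bundles. It avoids $F(c')$, and only goods in $F(c)$ are active at its end. The first sentence now follows from Lemma~\ref{lem:runs}.

In the same way, the run to $r(c)$ extends at weights in $d$ to a run that avoids $F(d)$ and ends at $r(d)$. By $(*)$, this extension is a run at weights in $c'$ that avoids $F(c')$. So is every run from $r(d)$ at weights in $d'$ that avoids $F(d')$, and the bundles agree. Hence every vertex and cube of $\Sigma(d,d')$ belongs to $\Sigma(c,c')$.
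\end{proof}

\begin{lemma}\label{lem:contractible}
Each complex $\Sigma(c,c')$ is contractible.
\end{lemma}
\begin{proof}
Take a run $\gamma^0,\dots,\gamma^T$ from $r(c)$ to $r(c')$ that avoids $F(c')$. Let $h_a(s)$ be the coordinatewise maximum of $s$ and $\gamma^a$. By Lemma~\ref{lem:nested}, $h_0$ is the identity on the vertices and $h_T$ is constant.

Let $g$ be the good that makes the offer from $\gamma^a$ to $\gamma^{a+1}$. If $s_g>\gamma^a_g$, then $h_{a+1}(s)=h_a(s)$. Otherwise $g$ is active at $h_a(s)$ by the second part of Lemma~\ref{lem:runs}, and $h_{a+1}(s)$ is obtained by its next offer. By induction, each $h_a$ maps vertices to vertices.

Consider a cube given by $s$ and $E$, and put $u=h_a(s)$. Let $E^*$ consist of the goods $e\in E$ with $u_e=s_e$, together with $g$ if $u_g=\gamma^a_g$. These goods lie outside $F(c')$, and they are active at $u$ by the second part of Lemma~\ref{lem:runs}. Comparing coordinates, we see that both $h_a$ and $h_{a+1}$ map the given cube into the cube given by $u$ and $E^*$.

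Thus $h_a$ and $h_{a+1}$ are simplicial maps that send each simplex into a common simplex. Linear interpolation makes them homotopic. Hence the identity is homotopic to a constant map.
\end{proof}

\subsection{Proof of Existence}
We use the KKM lemma~\cite{KKM29} in the following form. Suppose that $X_1,\dots,X_n\subseteq\Delta$ are closed, and that every $\lambda\in\Delta$ lies in some $X_i$ with $\lambda_i>1$. Then $\bigcap_iX_i\ne\emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take the barycentric subdivision of the cells of $\Delta$. Its simplices correspond to sequences $c_0\prec\dots\prec c_j$ of cells, and the relative interior of such a simplex lies in $c_j$.

We build a continuous map $\varphi$ on $\Delta$ that sends each such simplex into $\Sigma(c_0,c_j)$. The barycenter of $c$ is sent to $r(c)$. Suppose that $\varphi$ is defined on the boundary of a simplex. By Lemma~\ref{lem:nested}, the boundary is mapped into $\Sigma(c_0,c_j)$. By Lemma~\ref{lem:contractible}, the map extends to the whole simplex within this complex. Induction on the dimension gives $\varphi$.

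Let $\varphi_t(\lambda)$ be the barycentric coordinate of $\varphi(\lambda)$ at the vertex $t$. For every $\lambda$, the vertices with $\varphi_t(\lambda)>0$ lie in one cube of a complex $\Sigma(c,c')$ with $\lambda\in c'$. Their recorded bundles are therefore the bundles at $\lambda$. By Lemma~\ref{lem:nested}, these vertices lie in $Q(s)$ for a state $s$ that is reachable at $\lambda$ and has at most $n-1$ active goods. In particular, there are at most $2^{n-1}$ of them.

Let $X_i$ be the set of $\lambda\in\Delta$ for which some vertex $t$ satisfies $\varphi_t(\lambda)\ge2^{1-n}$ and has agent $i$ rich at weight $\lambda_i$. For fixed $t$, with its recorded bundles, both conditions are closed in $\lambda$. So $X_i$ is closed.

For every $\lambda\in\Delta$, some vertex has coordinate at least $2^{1-n}$. Since $\max_i\lambda_i\ge\Lambda/n\ge2(V+1)$, Lemma~\ref{lem:rich} shows that $\lambda\in X_i$ for some $i$ with $\lambda_i>1$. The KKM lemma now gives $\lambda\in\bigcap_iX_i$. At these weights, the state $s$ above is balanced. Applying Lemma~\ref{lem:key} with $k=n-1$ finishes the proof.
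\end{proof}

\section{Agent-Specific Constraints}
Suppose that agent $i$ has an additive valuation $u_i\ge0$ and her own downward-closed family of feasible bundles. Let $\hat u_i(S)$ be the largest value of a feasible subset of $S$. Following~\cite{DFS23}, a feasible allocation is \emph{F-EF$k$} if it is EF$k$ for the valuations $\hat u_i$. It is \emph{maximal} if no unallocated good can be feasibly added to any bundle.

A complete F-EF1 allocation may fail to exist for two agents with different partition matroids, even when complete feasible allocations exist~\cite{DFS23}. Relaxing completeness to maximality restores existence for two agents with arbitrary matroids.

\begin{corollary}\label{cor:matroid}
If each agent's feasible bundles form a matroid, then there exists a maximal F-EF$(n-1)$ allocation.
\end{corollary}
\begin{proof}
Choose $\eta>0$ such that $\eta m$ is smaller than every positive difference between two values of any $u_i$. Let $v_i(S)$ be the maximum weight of a feasible subset of $S$ under the weights $u_i(g)+\eta$. Take the first allocation of Theorem~\ref{thm:many} for these valuations.

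Its bundles are feasible because it is clean. It is maximal, because an agent wants every good that she can feasibly add. Finally, $v_i(Z)\le v_i(A_i)$ implies $\hat u_i(Z)\le u_i(A_i)+\eta m$, and hence $\hat u_i(Z)\le u_i(A_i)$.
\end{proof}

The two-agent theorem of~\cite{IMY25} allows any conflict graph shared by both agents. The next example shows that the graph must be shared, and that our theorems do not extend to all subadditive valuations.

\begin{proposition}\label{prop:neg}
For every $k\ge1$, there is a two-agent instance with no non-wasteful EF$k$ allocation, in which $v_2$ is additive and $v_1$ is the maximum of two additive functions. Likewise, a maximal F-EF$k$ allocation may not exist for two additive agents with different conflict graphs.
\end{proposition}
\begin{proof}
Let $M$ be the disjoint union of $X$ and $Y$, where $|X|=5k+4$ and $|Y|=4k+3$. Define
\[
v_1(S)=\max\{|S\cap X|,|S\cap Y|\},\qquad v_2(S)=|S\cap X|+\frac{|S\cap Y|}{4k+3}.
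\]
Agent $2$ wants every good that she does not hold. So a non-wasteful allocation is complete, and every good in $A_1$ has positive marginal value for agent $1$. This forces $A_1\subseteq Y$ or $A_1\subseteq X$.
\begin{itemize}
\item If $A_1\subseteq Y$, then $v_1(A_1)\le4k+3$ and $X\subseteq A_2$. After any $k$ removals, agent $1$ still values $A_2$ at $4k+4$ or more.
\item If $A_1\subseteq X$, then $Y\subseteq A_2$, so EF$k$ for agent $1$ requires $|A_1|\ge3k+3$. Then $v_2(A_2)\le2k+2$. After any $k$ removals, agent $2$ still values $A_1$ at $2k+3$ or more.
\end{itemize}
In neither case is the allocation EF$k$.

For the second statement, give agent $1$ unit values and the complete bipartite conflict graph between $X$ and $Y$. Give agent $2$ the valuation $v_2$ and no conflicts. Then $\hat u_i=v_i$, and every maximal allocation is complete with $A_1\subseteq X$ or $A_1\subseteq Y$. The same two cases apply.
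\end{proof}

\section{Conclusion}
We have shown that two groups can always share goods in a way that is EF1 and non-wasteful. For $n$ groups, either requirement can be met exactly if the other is relaxed to $n-1$ goods. Several questions remain.
\begin{itemize}
\item Three or more agents: Does a non-wasteful EF1 allocation always exist for assignment valuations? Our bound is larger than $1$ because the effects of all $n-1$ active goods may land on one bundle. Even a bound independent of $n$ would be of interest.
\item Submodular valuations: Theorem~\ref{thm:two} and Proposition~\ref{prop:neg} leave this case open for two agents.
\item Computation: Can the running time in Theorem~\ref{thm:alg} be made polynomial in $m$ and $\log V$?
\end{itemize}

\end{document}
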